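\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\tG}{\widetilde G}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\tX}{\widetilde X}
\newcommand{\hf}{\tfrac12}

\title[The Abel--Prym map of a finite graph]{The Abel--Prym map of a finite graph and the least degree of an integral Prym divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tG\to G$ be a connected free double cover of a finite graph of genus $g$, with involution $\iota$. On the associated metric graph, every Prym divisor is equivalent to $E-\iota E$ with $E$ effective of degree at most $g$. Len asked whether $E$ can be supported on the vertices when the Prym divisor is, and what the optimal bound for its degree then becomes. We show that such an $E$ exists and that the optimal bound is $2g-1$, in every genus. More precisely, degree at most $g-1+\varphi$ suffices, where $\varphi$ is the frustration index of the cover. If $G$ has no two disjoint cycles over which the cover is nontrivial, then restricting to the vertices costs nothing. For models with unequal edge lengths, $E$ need not exist. As an application, we construct \'etale double covers of curves over discretely valued fields on which inverting the Abel--Prym map over the ground field takes about twice the degree needed over the algebraic closure.
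\end{abstract}

\maketitle

In what follows, $G$ is a finite connected graph of genus $g\geq1$, possibly with loops and multiple edges. We fix a connected two-sheeted covering space $\pi:\tG\to G$, with deck involution $\iota$. Giving every edge length one produces metric graphs $\Gamma$ and $\tGa$. Linear equivalence is written $\sim$.

\section{Introduction}

A divisor $P$ on $\tGa$ is a \emph{Prym divisor} if $\pi_*P$ is principal. The classes of Prym divisors form two copies of a real torus of dimension $g-1$, the tropical Prym variety of Jensen and Len \cite{JL}. Len and Ulirsch \cite{LU} identified this torus with the skeleton of an algebraic Prym variety. Its points are parametrized by the \emph{Abel--Prym maps} $E\mapsto[E-\iota E]$ on effective divisors. Len and Zakharov \cite{LZ} proved that the Abel--Prym map in degree $g-1$ covers one of the two tori, with degree $2^{g-1}$. The other torus is then covered in degree $g$.

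Call a divisor \emph{integral} if it is supported on the vertices. For an integral Prym divisor $P$ we put
\begin{align*}
\delta_\Gamma(P)&=\min\{\deg E:\ E\geq0,\ P\sim E-\iota E\},\\
\delta_G(P)&=\min\{\deg E:\ E\geq0\text{ integral},\ P\sim E-\iota E\}.
\end{align*}
Thus $\delta_\Gamma(P)\leq g$. Len \cite[Appendix~D, Problem~(3)]{Len} asked whether an integral $E$ always exists and, if so, what the optimal upper bound for its degree is. The purpose of this paper is to answer both questions.

The \emph{frustration index} $\varphi$ of the cover is the least number of edges that must be deleted from $G$ to make the cover trivial. This is a standard invariant of signed graphs, going back to Harary \cite{Har}. We have $1\leq\varphi\leq g$, because $\tG$ is connected and every cover of a spanning tree is trivial.

\begin{thm}\label{thm:main}
Every integral Prym divisor $P$ satisfies
\[\delta_G(P)\ \leq\ g-1+\varphi\ \leq\ 2g-1.\]
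For every $g\geq1$ there is a double cover of a simple graph of genus $g$ that carries an integral Prym divisor with $\delta_G(P)=2g-1$.
\end{thm}

The parity of $\deg E$ depends only on $P$, and we determine the optimal bound for each parity: it is $2g-1$ for odd divisors and $2g-2$ for even ones. Len states his problem for a model of a metric graph. If the edges of the model may have different lengths, the answer to the first question is negative; see Remark~\ref{rem:unequal}.

Our second result compares the two minima for an individual divisor. A cycle of $G$ is \emph{odd} if its preimage in $\tG$ is connected, and \emph{even} otherwise.

\begin{thm}\label{thm:compare}
Every integral Prym divisor $P$ satisfies
\[\delta_\Gamma(P)\ \leq\ \delta_G(P)\ \leq\ \delta_\Gamma(P)+2\lfloor\varphi/2\rfloor.\]
If $G$ has no two vertex-disjoint odd cycles, then $\delta_G(P)=\delta_\Gamma(P)$.
\end{thm}

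The upper bound here is also attained in every genus (Remark~\ref{rem:extremal}). The same examples have a consequence for algebraic curves. Over an algebraically closed field of characteristic zero, each class $[D-\iota D]$ on a connected \'etale double cover of a genus $g$ curve equals $[E-\iota E]$ for an effective $E$ of degree $g-1$ or $g$. Over a field such as $\mathbf C((t))$ the situation is quite different.

\begin{cor}\label{cor:curves}
Let $K$ be a complete discretely valued field with infinite residue field, and let $g\geq2$. There are an \'etale double cover $\tX\to X$ of smooth, proper, geometrically connected $K$-curves, with $X$ of genus $g$, and divisors $D_{\rm odd},D_{\rm even}$ supported on $\tX(K)$, of odd and even degree respectively, with the following property. If $E$ is an effective $K$-rational divisor, then
\begin{align*}
E-\iota E\sim D_{\rm odd}-\iota D_{\rm odd}\quad&\Longrightarrow\quad\deg E\geq2g-1,\\
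E-\iota E\sim D_{\rm even}-\iota D_{\rm even}\quad&\Longrightarrow\quad\deg E\geq2g-2.
\end{align*}
\end{cor}

The finite group of integral Prym classes is closely related to the critical group of a signed graph, studied by Reiner and Tseng \cite{RT}. A formula for its order is given in \cite{LZ}.

\section{The comparison with Jacobians; plan of the proof}

\begin{para}\textbf{Jacobi inversion on a graph.}
For Jacobians, inversion is no harder over $\Z$ than over $\R$. By the Riemann--Roch theorem of Baker and Norine \cite{BN}, an integral divisor whose degree is at least the genus is equivalent to an effective integral divisor. An, Baker, Kuperberg and Shokrieh \cite{ABKS} give a geometric form of this fact: the tropical Jacobian is tiled by parallelepipeds on which the Abel--Jacobi map is unimodular.

The graph $\tG$ has genus $2g-1$, and $D-\iota D$ does not change when a multiple of a fiber of $\pi$ is added to $D$. So once $P$ is known to be equivalent to some $D-\iota D$ with $D$ integral, Riemann--Roch gives $\delta_G(P)\leq2g$ at once. This argument ignores the fact that the Prym variety has only about half the dimension of $\Jac(\tGa)$. Theorem~\ref{thm:main} says that, in the worst case, it is nevertheless off by just one.
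\end{para}

\begin{para}\textbf{Plan of the proof.}
The local degrees of the tropical Abel--Prym map are powers of two \cite{LZ}, so one should expect the preimages of an integral class to be only half-integral. For the upper bounds, we solve $P\sim E-\iota E$ on the metric graph (\S\ref{sec:metric}) and round the function that realizes the equivalence (\S\ref{sec:round}). A first rounding puts its values at the vertices in $\hf\Z$ at no cost. This splits the vertices of $G$ into two classes, according to whether the value is an integer. Shifting the values on either class by $\pm\hf$ makes all slopes integers, at a cost of two for each frustrated edge inside that class. We shift the cheaper class.

For the lower bound (\S\ref{sec:sharp}) we join $g$ odd triangles in a row by long paths. Each path must carry a point of $E$, and each triangle carries an invariant in $\Z/4\Z$. When these invariants alternate between $0$ and $2$, a saving on one triangle is paid for on the next.
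\end{para}

\section{Prym divisors on a finite graph}

\begin{para}
Let $f$ be a continuous piecewise affine function on $\tGa$ with integer slopes. The coefficient of $\dv(f)$ at a point is the sum of the outgoing slopes there. If $\dv(f)$ is integral, then $f$ is affine on every edge.

A \emph{cochain} is a real function $\kappa$ on the oriented edges of $\tG$ with $\kappa(\bar e)=-\kappa(e)$, where $\bar e$ is the reverse of $e$. We put
\[(\partial\kappa)(x)=\sum_{e\text{ starting at }x}\kappa(e).\]
For a function $h$ on $V(\tG)$ and an edge $e$ from $x$ to $y$, let $dh(e)=h(y)-h(x)$. The integral principal divisors are exactly the divisors $\dv(h)=\partial(dh)$ with $dh$ integer-valued.

A function, cochain or divisor is \emph{anti-invariant} if $\iota$ sends it to its negative. For an anti-invariant divisor $A$ we write
\[\|A\|=\hf\sum_{x\in\tGa}|A(x)|.\]
If $A^+$ is the positive part of $A$, then $A=A^+-\iota A^+$ and $\deg A^+=\|A\|$. Conversely, $\|E-\iota E\|\leq\deg E$ for effective $E$. Therefore
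\begin{equation}\label{eq:norm}
\delta_G(P)=\min\{\|A\|:\ A\sim P,\ A\text{ integral and anti-invariant}\}.
\end{equation}
If $\dv(f)$ is anti-invariant, then $f+f\circ\iota$ has divisor zero and is constant. After adding a constant to $f$, we may and always will assume that $f$ is anti-invariant.
\end{para}

The following facts are the finite graph versions of standard properties of Prym divisors; compare \cite{JL,LZ}.

\begin{lem}\label{lem:basic}
Every integral Prym divisor is equivalent to $D-\iota D$ for some effective integral divisor $D$. The parity of $\deg D$ is the same for all such $D$.
\end{lem}

\begin{proof}
Let $U\subset V(\tG)$ contain exactly one vertex from each fiber. Write $\pi_*P=\dv(h)$ with $h:V(G)\to\Z$. Define $\tilde h$ to be $h\circ\pi$ on $U$ and $0$ on $\iota U$. Then $\pi_*\dv(\tilde h)=\dv(h)$. Hence $P-\dv(\tilde h)$ has pushforward zero, which means that it is anti-invariant. Take $D$ to be its positive part.

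If $A=D-\iota D$, then $\deg D\equiv\sum_{x\in U}A(x)\pmod2$. It remains to show that this sum is even when $A=\dv(f)$ with $f$ anti-invariant. In that case it is the sum of $df(e)$ over the edges $e$ from $U$ to $\iota U$. The map $e\mapsto\iota\bar e$ is a fixed-point-free involution of this set of edges, and it preserves $df$.
\end{proof}

We call $P$ \emph{odd} or \emph{even} according to the parity of $\deg D$.

\begin{rem}\label{rem:unequal}
The lemma needs the edges to have equal length. Consider two triangles with all sides of length $2$, joined by a single edge $uw$ of length $1$, and the cover for which both triangles are odd. Let $\tilde u\tilde w$ be a lift of $uw$. Then $P=\tilde u-\tilde w$ is a Prym divisor supported on the vertices.

Suppose that $P+\dv(f)=E-\iota E$ with $E$ supported on the vertices. Then $f$ is affine on each edge. Let $a,b$ be its slopes along the two lifts of $uw$, oriented from $u$ to $w$. Summing coefficients over the preimage of the triangle at $u$ gives $1+a+b=0$. On the other hand
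\[a-b=\bigl(f(\tilde w)-f(\iota\tilde w)\bigr)-\bigl(f(\tilde u)-f(\iota\tilde u)\bigr).\]
Each bracket is the change of $f$ along a path of edges of length $2$, so $a-b$ is even. This is a contradiction.
\end{rem}

\begin{para}\label{par:sign}
A \emph{sign function} is an anti-invariant map $s:V(\tG)\to\{\pm1\}$. An edge of $G$ is \emph{frustrated} by $s$ if its lifts join vertices of opposite sign. The cover is trivial over a subgraph exactly when some sign function frustrates none of its edges. Hence $\varphi$ is the least number of edges frustrated by a sign function.

Let $e$ be frustrated by $s$. Choose a lift with endpoints $x,y$, labeled so that $s(x)=-1$ and $s(y)=1$, and put
\[T_e^s=(x-\iota x)-(y-\iota y).\]
This is the image under $\partial$ of the restriction of $\hf ds$ to the two lifts of $e$. In particular it does not depend on the chosen lift. We have $\|T_e^s\|\leq2$ and $T_e^{-s}=-T_e^s$.
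\end{para}

\section{Inversion on the metric graph}\label{sec:metric}

The next proposition is known: it is the surjectivity of the tropical Abel--Prym map \cite{LZ}. For convenience we include a short derivation from the theory of Berkovich curves.

\begin{prop}\label{prop:metric}
Let $D$ be a divisor on $\tGa$ with $\deg D\equiv g-1\pmod2$. There is an effective divisor $E$ of degree $g-1$ on $\tGa$ with $D-\iota D\sim E-\iota E$.
\end{prop}

\begin{proof}
Let $F$ be a complete algebraically closed valued field with value group $\R$ and residue characteristic zero. There is a smooth proper $F$-curve $X$ of genus $g$ with skeleton $\Gamma$ \cite{ABBR}. Pulling back $\tGa\to\Gamma$ along the retraction $X^{\rm an}\to\Gamma$ gives a connected \'etale double cover $\tX\to X$ with skeleton $\tGa$. The retraction $\tau:\tX(F)\to\tGa$ commutes with $\iota$. It is surjective, and it carries principal divisors to principal divisors; see Baker and Rabinoff \cite[\S\S1,~5]{BR}. Lifting $D$ along $\tau$, we are reduced to proving the proposition for $\tX$.

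The abelian variety $\Prym=(1-\iota)\Jac(\tX)$ has dimension $g-1$ \cite{Mum}. Since $2(x-\iota x)=(1-\iota)(x-\iota x)$, the coset of $[D-\iota D]$ modulo $\Prym$ depends only on the parity of $\deg D$. Let $Z_k$ be the set of classes $[E-\iota E]$ with $E$ effective of degree $k$. It is an irreducible closed subset of one such coset.

Suppose that $\dim Z_{k+1}=\dim Z_k$. Then $Z_k+z=Z_{k+1}$ for every $z\in Z_1$. So $Z_k$ is stable under translation by $Z_1-Z_1$, which generates $\Prym$. It follows that $\dim Z_k$ increases strictly until $Z_k$ is a whole coset. Thus $Z_{g-1}$ is a whole coset, and it contains $[D-\iota D]$.
\end{proof}

\section{Rounding to the vertices}\label{sec:round}

\begin{para}\label{par:setup}
Let $A$ be an integral anti-invariant divisor, and suppose that
\[B:=A+\dv(f)=E-\iota E\]
with $f$ anti-invariant and $E$ effective of degree $m$ on $\tGa$. For an oriented edge $e$ of $\tG$, let $a_e$ be the initial slope of $f$ along $e$. Let $n_e^+$ and $n_e^-$ be the degrees of the positive and negative parts of $B$ in the interior of $e$. Put
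\[I_e=[\,a_e-n_e^-,\ a_e+n_e^+\,].\]
Every slope of $f$ along $e$ lies in $I_e$. Since $e$ has length one, $df(e)\in I_e$.
\end{para}

\begin{lem}\label{lem:slide}
Let $\kappa$ be an integer-valued anti-invariant cochain with $\kappa(e)\in I_e$ for all $e$. Then $\|A+\partial\kappa\|\leq m$.
\end{lem}

\begin{proof}
At a vertex $x$ we have $B(x)=A(x)+\sum_e a_e$, the sum being over the edges starting at $x$. Therefore
\[2\|A+\partial\kappa\|\ \leq\sum_{x\in V(\tG)}|B(x)|+\sum_{e\text{ oriented}}|\kappa(e)-a_e|.\]
Fix $e$ and put $j=\kappa(e)-a_e\in[-n_e^-,n_e^+]$. As $a_{\bar e}=-(a_e+n_e^+-n_e^-)$, the two orientations of $e$ contribute
\[|j|+|n_e^+-n_e^--j|\]
to the last sum. This is convex in $j$ and equals $n_e^++n_e^-$ at both ends of the interval. Hence $2\|A+\partial\kappa\|\leq\sum_{p\in\tGa}|B(p)|\leq2m$.
\end{proof}

The first step in the next proof is the familiar half-integral rounding for systems of inequalities in two variables; compare \cite{HMNT}.

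\begin{prop}\label{prop:round}
In the situation of \ref{par:setup}, there is a partition $V(G)=V_0\sqcup V_1$, in which a part may be empty, with the following property. Let $s$ be any sign function and let $i\in\{0,1\}$. Let $F_i$ be the set of edges of $G$ that are frustrated by $s$ and have both ends in $V_i$. Then
\[A\ \sim\ A'+\sum_{e\in F_i}T_e^s\]
for some integral anti-invariant divisor $A'$ with $\|A'\|\leq m$.
\end{prop}

\begin{proof}
The map $\rho(t)=\hf(\lfloor t\rfloor+\lceil t\rceil)$ is nondecreasing, satisfies $\rho(-t)=-\rho(t)$, and commutes with integer translations. Let $h_0=\rho\circ f$ on $V(\tG)$. This function is anti-invariant with values in $\hf\Z$. For $n\in\Z$, an inequality $f(y)\leq f(x)+n$ implies $h_0(y)\leq h_0(x)+n$. The endpoints of $I_e$ are integers, so $dh_0(e)\in I_e$ for all $e$.

Let $V_0$ be the set of vertices of $G$ over which $h_0$ takes integer values, and let $V_1$ be its complement. Given $s$ and $i$, define $h=h_0+\hf s$ over $V_i$ and $h=h_0$ elsewhere. Then $h$ is anti-invariant and all its values lie in one coset of $\Z$. Thus $dh$ is integer-valued.

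Define $\kappa(e)=dh_0(e)$ if both ends of $e$ lie over $V_i$, and $\kappa(e)=dh(e)$ otherwise. This cochain is anti-invariant and integer-valued. If both or neither of the ends of $e$ lie over $V_i$, then $\kappa(e)=dh_0(e)\in I_e$. If exactly one does, then $dh_0(e)$ lies in $I_e\cap(\hf+\Z)$ and $\kappa(e)=dh_0(e)\pm\hf$. So again $\kappa(e)\in I_e$.

By Lemma~\ref{lem:slide}, $A'=A+\partial\kappa$ satisfies $\|A'\|\leq m$. Finally, $dh-\kappa$ equals $\hf ds$ on the edges with both ends over $V_i$ and vanishes elsewhere. By \ref{par:sign},
\[A+\dv(h)=A'+\sum_{e\in F_i}T_e^s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The first inequality is clear. By Lemma~\ref{lem:basic} we may assume that $P$ is anti-invariant. Proposition~\ref{prop:round}, with $A=P$ and $m=\delta_\Gamma(P)$, shows that for every sign function
\[\delta_G(P)\leq\delta_\Gamma(P)+2\min(|F_0|,|F_1|).\]
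If $s$ frustrates exactly $\varphi$ edges, then $|F_0|+|F_1|\leq\varphi$, and the second inequality follows.

Now suppose that $G$ has no two vertex-disjoint odd cycles. Then one of $V_0,V_1$ induces a subgraph without odd cycles. The cover is trivial over that subgraph, so we can choose $s$ with the corresponding $F_i$ empty.
\end{proof}

\begin{thm*}[Theorem~\ref{thm:main}, upper bound]
Every integral Prym divisor satisfies $\delta_G(P)\leq g-1+\varphi$.
\end{thm*}

\begin{proof}
We may assume that $P=D-\iota D$ with $D$ integral. If $\deg D\equiv g-1\pmod2$, combine Proposition~\ref{prop:metric} with Theorem~\ref{thm:compare}.

Otherwise, choose $s$ frustrating exactly $\varphi$ edges, and let $e_0$ be one of them. Write $T^s_{e_0}=(x-\iota x)-(y-\iota y)$ as in \ref{par:sign}. Proposition~\ref{prop:metric} applies to $D-x$. We can therefore use Proposition~\ref{prop:round} with $A=P-(x-\iota x)$, with $m=g-1$, and with the sign function $-s$. For each $i\in\{0,1\}$ this gives
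\[P\ \sim\ A'_i+(x-\iota x)-\sum_{e\in F_i}T_e^s,\qquad\|A_i'\|\leq g-1.\]
If $e_0\in F_i$, we combine two of the terms as $(x-\iota x)-T_{e_0}^s=y-\iota y$. Whether or not $e_0\in F_i$, it follows that
\[\delta_G(P)\leq g+2\,|F_i\setminus\{e_0\}|.\]
The two sets $F_i\setminus\{e_0\}$ have at most $\varphi-1$ elements in total. Averaging over $i$ completes the proof.
\end{proof}

\section{The bound $2g-1$ is attained}\label{sec:sharp}

\begin{para}\label{par:example}
Fix $g\geq1$ and put $N=40g$. Take disjoint triangles $v_ia_ib_i$ for $1\leq i\leq g$. For $1\leq i<g$, join $v_i$ to $v_{i+1}$ by a path with $N$ edges. Denote its interior vertices in order by $w_{i,1},\dots,w_{i,N-1}$. The result is a simple graph $G$ of genus $g$.

Deleting the edges $a_ib_i$ leaves a spanning tree. Let $\tG$ consist of two copies of this tree, with the lifts of each $a_ib_i$ passing from one copy to the other. Every triangle is then odd, so $\varphi=g$. We identify $V(G)$ with the vertices of the first copy. An anti-invariant function or integral divisor is determined by its values on $V(G)$, and $\|A\|=\sum_{x\in V(G)}|A(x)|$.

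For $\epsilon\in\{0,1\}$ put
\[D_\epsilon=\sum_{i=1}^{g-1}w_{i,N/2}+2\sum_{i\text{ even}}v_i+\epsilon\,v_g,\qquad P_\epsilon=D_\epsilon-\iota D_\epsilon.\]
The degree of $D_\epsilon$ is $g-1+2\lfloor g/2\rfloor+\epsilon\leq2g$. Thus $P_\epsilon$ is odd exactly when $g+\epsilon$ is even.
\end{para}

\begin{thm*}[Theorem~\ref{thm:main}, lower bound]
In the situation of \ref{par:example}, $\delta_G(P_\epsilon)$ equals $2g-1$ if $P_\epsilon$ is odd, and $2g-2$ if $P_\epsilon$ is even.
\end{thm*}

\begin{proof}
The upper bound of Theorem~\ref{thm:main} and the parity statement in Lemma~\ref{lem:basic} show that $\delta_G(P_\epsilon)$ is at most the stated value. Let $A$ attain the minimum in \eqref{eq:norm}. Write
\[C:=A-P_\epsilon=\dv(h)\]
with $h$ anti-invariant and $dh$ integer-valued. Then $\|C\|\leq4g$. Any two values of $h$ differ by an integer, and in particular $2h(x)=h(x)-h(\iota x)\in\Z$. So all values of $h$ lie in $\eta/2+\Z$ for a single $\eta\in\{0,1\}$.

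For $1\leq i<g$, let $\alpha_i$ and $\beta_i$ be the outgoing slopes of $h$ along the $i$th path at $v_i$ and at $v_{i+1}$ respectively. Set $\beta_0=\alpha_g=0$.

\smallskip
\emph{The triangles.} From the description of $\tG$ we read off
\begin{align*}
C(v_i)&=h(a_i)+h(b_i)-2h(v_i)+\beta_{i-1}+\alpha_i,\\
C(a_i)&=h(v_i)-2h(a_i)-h(b_i),\\
C(b_i)&=h(v_i)-h(a_i)-2h(b_i).
\end{align*}
Consequently
\begin{align}
C(v_i)-C(a_i)-C(b_i)&=4\bigl(h(a_i)+h(b_i)-h(v_i)\bigr)+\beta_{i-1}+\alpha_i,\label{eq:tri1}\\
3C(v_i)+C(a_i)+C(b_i)&=-4h(v_i)+3(\beta_{i-1}+\alpha_i).\label{eq:tri2}
\end{align}
Write $|n|_4$ for the distance from an integer $n$ to $4\Z$. The first term on the right of \eqref{eq:tri1} is congruent to $2\eta$ modulo $4$. Hence
\begin{equation}\label{eq:tricost}
|A(v_i)|+|A(a_i)|+|A(b_i)|\ \geq\ \bigl|P_\epsilon(v_i)+2\eta+\beta_{i-1}+\alpha_i\bigr|_4.
\end{equation}

We also need a bound on $h(v_i)$. Let $e$ be an edge starting at $x$ with $dh(e)>0$. The sum of $C$ over $\{z\in V(\tG):h(z)\leq h(x)\}$ equals the sum of $dh$ over the edges leaving this set, which is at least $dh(e)$. So every slope of $h$ has absolute value at most $\|C\|\leq4g$. Now \eqref{eq:tri2} gives $4|h(v_i)|\leq12g+24g$, that is, $|h(v_i)|\leq9g$.

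\smallskip
\emph{The paths.} Fix $i<g$. Put $k_i=\sum_j|A(w_{i,j})|$ and $\Delta=h(v_{i+1})-h(v_i)$, so that $|\Delta|\leq18g$. Adding up the slopes of $h$ from either end of the path yields
\[\Delta=N\alpha_i+\sum_j(N-j)\,C(w_{i,j}),\qquad-\Delta=N\beta_i+\sum_jj\,C(w_{i,j}).\]
In the interior of the path, $P_\epsilon$ consists of the midpoint alone. Thus
\[\alpha_i-\frac12=\frac\Delta N-\sum_j\Bigl(1-\frac jN\Bigr)A(w_{i,j}),\qquad
\beta_i-\frac12=-\frac\Delta N-\sum_j\frac jN\,A(w_{i,j}).\]
It follows that $|\alpha_i-\hf|+|\beta_i-\hf|\leq k_i+2|\Delta|/N<k_i+1$. The left side is an integer, so it is at most $k_i$. Adding the two equations also shows that $\alpha_i+\beta_i\equiv k_i-1\pmod2$.

Let $x_i$ be the element of $\{0,1\}$ nearest to $\alpha_i$. Then
\[|\alpha_i-x_i|=|\alpha_i-\hf|-\hf,\qquad|\beta_i-x_i|\leq|\beta_i-\hf|+\hf.\]
The sum of the two left sides is therefore at most $k_i$. It has the parity of $k_i-1$, so
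\begin{equation}\label{eq:pathcost}
k_i\ \geq\ 1+|\alpha_i-x_i|+|\beta_i-x_i|.
\end{equation}

\smallskip
\emph{The total.} Put $x_0=0$ and $x_g=\epsilon$. Add \eqref{eq:tricost} over all triangles and \eqref{eq:pathcost} over all paths. Since $|\cdot|_4$ is $1$-Lipschitz, the terms $|\alpha_i-x_i|$ and $|\beta_i-x_i|$ pay for replacing $\alpha_i$ and $\beta_i$ by $x_i$ in \eqref{eq:tricost}, for $1\leq i<g$. Apart from the summand $\epsilon$ at $v_g$, which we have recorded in $x_g$, the coefficient $P_\epsilon(v_i)$ is congruent to $2(i+1)$ modulo $4$. We obtain
\[\|A\|\ \geq\ g-1+\sum_{i=1}^g\bigl|2(i+1+\eta)+x_{i-1}+x_i\bigr|_4.\]
For $y\in\{0,1,2\}$ we have $|y|_4=y$ and $|2+y|_4=2-y$. Setting $z_i=\hf-x_i$, the $i$th summand is therefore $1+(-1)^{i+\eta}(z_{i-1}+z_i)$. The sum telescopes to
\[g+(-1)^\eta\bigl(-z_0+(-1)^gz_g\bigr)=g+(-1)^\eta\,\frac{(-1)^{g+\epsilon}-1}{2}.\]
This equals $g$ if $g+\epsilon$ is even, and it is at least $g-1$ otherwise. Hence $\|A\|\geq2g-1$ in the first case and $\|A\|\geq2g-2$ in the second.
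\end{proof}

\begin{rem}\label{rem:extremal}
For these covers, $\delta_\Gamma(P_0)\leq g-1$ by Proposition~\ref{prop:metric}, whereas $\delta_G(P_0)=g-1+2\lfloor g/2\rfloor$. So equality holds in the upper bound of Theorem~\ref{thm:compare}.
\end{rem}

\begin{rem}
Every extremal graph resembles the one above. If $G$ has an even cycle, extend it to a connected spanning subgraph of genus one. The cover is trivial over this subgraph, so $\varphi\leq g-1$ and $\delta_G(P)\leq2g-2$ for all $P$. Thus the value $2g-1$ occurs only when all cycles of $G$ are odd. A theta subgraph always contains an even cycle, so in that case no two cycles of $G$ share an edge.
\end{rem}

\section{An application to algebraic curves}

\begin{para}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and infinite residue field $k$. We use two results from \cite{Bak}.

First, every connected graph without loops is the dual graph of a regular proper semistable $R$-curve with smooth generic fiber, whose special fiber consists of copies of $\mathbf P^1_k$ meeting at rational points. This is proved in Conrad's Appendix~B to that paper.

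Second, for such a curve, intersecting the closure of a divisor with the components of the special fiber defines a specialization map from divisors on the generic fiber to integral divisors on the dual graph. This map preserves degree, effectivity and linear equivalence \cite[\S2]{Bak}.
\end{para}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Let $\tG\to G$ be the cover of \ref{par:example}, and choose an $R$-curve $\mathfrak X$ as above with dual graph $G$. Gluing two copies of each component according to $\tG$ gives a geometrically connected \'etale double cover of the special fiber. Since $R$ is complete and $\mathfrak X$ is proper, it lifts to an \'etale double cover $\widetilde{\mathfrak X}\to\mathfrak X$ \cite[Exp.~X, Th\'eor\`eme~2.1]{SGA1}. The curve $\widetilde{\mathfrak X}$ is regular and semistable with dual graph $\tG$. Let $\tX\to X$ be the map of generic fibers. Both are geometrically connected, because the special fibers are geometrically connected and reduced.

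By Hensel's lemma, each vertex of $\tG$ is the specialization of a point of $\tX(K)$. So $D_\epsilon$ lifts to a divisor $\mathcal D_\epsilon$ supported on $\tX(K)$. Suppose that $E$ is effective and $K$-rational, with $E-\iota E\sim\mathcal D_\epsilon-\iota\mathcal D_\epsilon$. Specialization commutes with $\iota$. Hence $E$ specializes to an effective integral divisor $\bar E$ of the same degree with $\bar E-\iota\bar E\sim P_\epsilon$. Thus $\deg E\geq\delta_G(P_\epsilon)$, and the corollary follows from \S\ref{sec:sharp}.
\end{proof}

\begin{rem}
The first inequality in Corollary~\ref{cor:curves} cannot be improved. If $D$ is any $K$-rational divisor of odd degree and $x\in\tX(K)$, then adding a multiple of $x+\iota x$ to $D$ brings its degree to $2g-1$, the genus of $\tX$. By Riemann--Roch, the result is equivalent to an effective $K$-rational divisor $E$, and $E-\iota E\sim D-\iota D$.
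\end{rem}

\end{document}
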